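# Avoidance coupling with future information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $k$ walkers who move in turn on the complete graph with $n$ vertices. Each must perform a simple random walk, and none may step onto an occupied vertex. Angel, Holroyd, Martin, Wilson and Winkler asked whether this forces $k\le cn$ for some constant $c<1$. The published constructions leave at least half of the vertices vacant, while Bates and Sauermann proved that about $\log n$ vacancies are necessary.

We show that $O(\log^3 n)$ vacancies suffice. The answer to the question is therefore negative, and the Bates–Sauermann bound is correct up to the power of the logarithm. The construction draws the walkers' future returns in advance and clears the way for them. We also determine how much future information is needed: with a lookahead window of $w\le n/\log n$ rounds, the least number of vacancies is $n/w$, up to a factor of order $\log^2 n$.

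## 1. Introduction.

### 1.1. Random, but planned.

A random walk is a natural way to be unpredictable. When several walks share the same sites, they may also have to keep out of one another's way. For instance:

1. transmitters hop among frequencies to escape jamming, and no two may use the same frequency [7];
2. programs inspect the ports of a computer in random order, and no two may inspect the same port [1].

In both cases, a trajectory has to look random only to someone who watches it alone. A coordinator may draw steps early and free a site before it is needed.

*How close to full occupancy can one get by planning ahead?* We show that all but a polylogarithmic number of the sites can be occupied.

### 1.2. Avoidance viewed as resource allocation.

In each round the walkers move in a fixed order. A vertex can pass directly from an earlier walker to a later one. To pass in the other direction, it must be vacant at the end of some round. Such backward passages are unavoidable, because a random walk returns to vertices it has visited. The $n-k$ vacancies are thus a limited resource, and the walkers' returns are the demand for it. A coordinator who knows the demand in advance can serve many returns with one vacancy.

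### 1.3. Overview of main contributions.

Let $V(n)$ be the least possible value of $n-k$. Our main result is the upper bound in
$$
\log n-1\le V(n)\le C\log^3 n .
$$
Every walker has exactly the law of a simple random walk, over an infinite horizon.

We obtain this from a result about finite lookahead. Suppose that the positions of all the walkers may reveal nothing about a given walker's steps $w$ or more rounds later. Then the least number of vacancies satisfies
$$
\frac{n}{32w}\le V_w(n)\le C\Big(\frac{n\log^2 n}{w}+\log^3 n\Big).
$$

### 1.4. Related work.

Avoidance couplings were introduced in [1]. That paper couples $2^d$ walkers on $2^{d+1}+1$ vertices, and on $2^{d+1}$ vertices if loops are allowed. Its Section 9 asks for an upper bound of the form $cn$ with $c<1$. Feldheim [7] proved monotonicity in $n$ for the loopless graph, which gives $\lceil n/4\rceil$ walkers for general $n$. Bates and Sauermann [4, Theorem 1.2] proved that $k\le\lceil n-\log n\rceil$ for $n\ge3$, with or without loops, and repeated the question. These are the best published bounds known to us. Other graphs are treated in [3]. The different problem of keeping *independent* walks apart by delaying them is treated in [2].

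Our strategy resembles that of Spencer, Sudan and Xu [8] on admission control. Their policy redirects jobs ahead of congestion that is visible in the future. Its decisions split into epochs with exponential tails, so a logarithmic window suffices, and spare capacity pays for the rare long epochs. Our treatment of conflicts between walkers has three similar steps. Lower bounds on lookahead in queueing models appear in [9] and [5].

Three ideas are borrowed. The shuffle of Section 4.2 extends Feldheim's relabeling [7] from one extra vertex to many. Our group sizes are suggested by the weights in the proof of [4]. The final correction is a two-choice thinning, of the kind used in [6]. We also use standard switching and tree-counting arguments.

### 1.5. Organization of the paper.

Section 2 gives the model and Section 3 states the results. Section 4 explains the construction and introduces its ingredients. Section 5 proves the lower bound, and Sections 6–8 prove the upper bounds. Section 9 lists open questions.

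## 2. Model and setup.

### 2.1. Notation.

Write $[n]=\{1,\dots,n\}$. Let $K_n$ be the complete graph on $[n]$, and $K_n^*$ the same graph with a loop at every vertex. Logarithms are natural unless a base is shown. All constants, including those in $O(\cdot)$, are absolute.

### 2.2. System dynamics.

**Definition 1 (Avoidance coupling).** An avoidance coupling of $k$ walkers is a process $(X_j(t):0\le j<k,\ t\ge1)$ such that each $X_j$ is a simple random walk and, almost surely,
$$
X_i(t)\ne X_j(t)\quad\text{and}\quad X_i(t+1)\ne X_j(t)\qquad\text{for all } i<j\text{ and all }t. \tag{2.1}
$$

**Definition 2 (Lookahead).** An avoidance coupling on $K_n$ has lookahead $w\ge1$ if, for all $j$ and $t\ge2$, the vertex $X_j(t)$ is uniform on $[n]\setminus\{X_j(t-1)\}$ conditionally on
$$
(X_j(s):s<t)\quad\text{and}\quad (X_i(s):0\le i<k,\ s\le t-w).
$$

### 2.3. Performance measure.

Let $V(n)$ and $V^*(n)$ be the minimum of $n-k$ over avoidance couplings on $K_n$ and $K_n^*$, respectively. Let $V_w(n)$ be the minimum over couplings on $K_n$ with lookahead $w$. It is nonincreasing in $w$ and is at least $V(n)$.

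## 3. Summary of main results.

### 3.1. The cost of a short window.

**Theorem 1 (Necessity of lookahead).** For $n\ge8$ and $w\ge1$, we have $V_w(n)\ge n/(32w)$.

*Proof.* See Section 5. ∎

### 3.2. Unrestricted couplings.

**Theorem 2 (Polylogarithmic vacancy).** There is a constant $C$ such that, for all $n\ge3$,
$$
\log n-1\le V^*(n)\le V(n)\le C\log^3 n .
$$

*Proof.* See Section 8.2. Only the last inequality is new. ∎

A *1-avoidance coupling* consists of $k$ i.i.d. Bernoulli($p$) sequences, updated in turn, no two of which ever show 1 together. Another problem of [1] asks for the supremum $p_k$ of the feasible values of $p$.

**Corollary 1.** As $k\to\infty$,
$$
(1-o(1))\log k\le \frac1{p_k}-k\le O(\log^3k).
$$

*Proof.* See Section 8.2. ∎

### 3.3. Couplings with a finite lookahead window.

**Theorem 3 (Sufficiency of lookahead).** There is a constant $C$ such that, for all $n\ge3$ and $w\ge1$,
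$$
V_w(n)\le C\Big(\frac{n\log^2n}{w}+\log^3n\Big).
$$

*Proof.* See Section 8.1. ∎

**Remark 1 (Vacancies versus information).** For $w\le n/\log n$, the product $wV_w(n)$ lies between constant multiples of $n$ and $n\log^2n$. Over this whole range, spare vertices and future information can be traded for each other.

## 4. Interpretation of the construction.

### 4.1. The belt.

On $k+1$ sites, the rule "walker $j$ stands at $t-j$ modulo $k+1$" avoids all collisions. Each site travels along the line of walkers as if on a belt, and rests for one round at the end.

The belt has no short returns, whereas a random walk returns after $\ell$ steps with probability about $1/n$. The $k$ walkers together need about one return of each lag $\ell$ per round. Sending a site back along the belt once can give such a return to about $\ell$ consecutive walkers. The cost per round should therefore be of order $\sum_\ell1/\ell$, or $\log n$.

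We plan returns explicitly for lags below a threshold $W$. An independent shuffle will supply the longer ones. Through Section 8.1, $n$ is large, $W$ is a power of two, and
$$
H=\lceil C_0\log n\rceil,\quad B=3HW,\quad w=11B,\quad h=\Big\lceil \frac{C_2n\log n}{W}\Big\rceil,\quad N=n-h .
$$
Here $C_0,C_1,C_2$ are sufficiently large constants, and we assume that
$$
C_1H^2W\le n,\qquad h\le n/1000. \tag{4.1}
$$
In particular, $w\le n/1000$.

### 4.2. Names and the shuffle.

We use $N$ *names* and $h$ *benches*. In round $t$, a bijection $\pi_t$ assigns a vertex to each name and each bench. Walkers will stand only on named vertices.

Fix $\pi_0$. In each round, each bench independently idles with probability $\rho=(h-1)/(n-1)$. The other benches pick distinct names uniformly at random, and each exchanges its vertex with that of the name it picked. Different rounds are independent. We call $(\pi_t)$ the *shuffle*. By construction,
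$$
\text{a vertex that is named in two consecutive rounds keeps its name.} \tag{4.2}
$$

### 4.3. Symbols and chains.

We encode one walker's short returns by independent symbols. A *pointer* is either null or a pair $(\ell,i)$ with $1\le\ell<W$ and $i\in\{1,2\}$. We call $\ell$ its lag. A *symbol* is formed from three independent variables:

- a first pointer, which takes each non-null value with probability $1/N$;
- a coin, which shows heads with probability $1/N$;
- a second pointer, which takes each non-null value with probability $1/(N-1)$.

The second pointer is kept if the coin shows heads or the first pointer has lag 1. Otherwise it is discarded. Let $\mu$ be the law of a symbol.

A walker receives one symbol per round and has one *entry* for each pointer kept, null or not. Entries are grouped into *chains*, in order of round and then of index. An entry of round $t$ with pointer $(\ell,i)$ joins the chain of the $i$th entry of round $t-\ell$, provided that entry exists and is currently the last in its chain. Every other entry starts a new chain.

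**Definition 3 (Proper naming).** An assignment of names to a walker's entries is *proper* if entries in the same chain have the same name, and entries in different chains that are fewer than $W$ rounds apart have different names.

The vertex of an entry of round $t$ with name $a$ is $\pi_t(a)$. In each round the walker will use one of its entries. Its *default* entry is the first, unless the first joins the chain of the entry used in the previous round. In that case the first pointer has lag 1, so a second entry exists, and it is the default.

Given a proper naming through round $t-1$, call a name *recent* if it occurs in the last $W-1$ rounds. A *reference step* extends the naming as follows. Draw a symbol from $\mu$. An entry that joins a chain takes that chain's name. Any other entry takes a uniform name that is neither recent nor already used in round $t$.

**Lemma 1.** Fix $\pi_{t-1}$, a proper naming through round $t-1$, and the entry used in that round, with vertex $v$. Make a reference step and an independent step of the shuffle.

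1. The vertex of the default entry is uniform on $[n]\setminus\{v\}$.
2. Let $x,x'\ne v$ be distinct. With probability at least $n^{-3}/2$, there are two entries, the first is the default, and their vertices are $x$ and $x'$.

*Proof.* Exactly one pointer leads to each recent name. So the first name is uniform, and the second, when present, is uniform among the other $N-1$ names. If $c$ is the name of $v$ in round $t-1$, the default name is therefore uniform among the names other than $c$.

A benched vertex becomes the default vertex with probability $(1-\rho)/N=1/(n-1)$. A given name is picked with probability $h/(n-1)$. So a named vertex other than $v$ becomes the default vertex with probability
$$
\frac1{N-1}\Big(1-\frac h{n-1}\Big)=\frac1{n-1}.
$$
This proves (1).

For (2), with probability at least $1/2$ both $x$ and $x'$ are named in round $t$, and the name of $x$ is not $c$. Given this, the coin shows heads and the two required names are drawn with probability $1/(N^2(N-1))\ge n^{-3}$. ∎

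## 5. The cost of a short window.

*Proof of Theorem 1.* By (2.1), if a vertex is occupied in two consecutive rounds, the index of its occupant does not decrease. Fix $t$, and count the walkers $j$ for which $X_j(t+w)=X_i(t)$ for some $i>j$. Each such vertex is vacant in one of the rounds $t+1,\dots,t+w-1$. The count is therefore at most $(w-1)(n-k)$.

By Definition 2, walker $j$ is counted with probability at least $(k-2-j)/(n-1)$. Hence
$$
(w-1)(n-k)\ge\frac{(k-1)(k-2)}{2(n-1)} .
$$
If $k>n/2$, the right side is at least $n/32$. Otherwise $n-k\ge n/2$. ∎

## 6. Planning the short returns.

A *plan* gives each walker $j$ a sequence of symbols, starting in round $1+(j\bmod W)$, and a proper naming of its entries. It is *legal* if no two walkers hold the same name in the same round, and a name held by $j$ in round $t$ is not held by any $i<j$ in round $t+1$.

**Proposition 1.** There is a constant $C_3$ and a random legal plan for $k=N-1-C_3H$ walkers with the following property. The symbol of walker $j$ in round $t$ has law $\mu$, conditionally on its earlier symbols and on the entire plan through round $t-10B$.

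The proof occupies this section.

### 6.1. Sharing symbols.

A *cell* is a pair $(j,t)$ of a walker and a round. It lies on *lane* $u=t-(j\bmod W)$. A *district* is a set of walkers with a common value of $\lfloor j/W\rfloor$. For $0\le i<\log_2W$, a *convoy* of scale $i$ is a set of walkers with a common value of $\lfloor j/c_i\rfloor$, where $c_i=\max(1,2^{i-1})$.

Make the following draws independently for every convoy and every lane $u\ge1$. A convoy of scale $i$ proposes at most one pointer. Each pointer with lag in $[2^i,2^{i+1})$ is proposed with probability $1/(N+2-2^{i+1})$. A convoy of scale 0 also draws a coin and a second pointer.

The first pointer of a cell is the proposal of smallest scale among the convoys containing its walker, and is null if there is none. By induction on the scale, each non-null pointer has probability $1/N$. Thus each walker's symbols are i.i.d. with law $\mu$.

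A *request* is an outcome of the draw for one convoy and one lane $u$, its *base*, in which a pointer is proposed or the coin shows heads. It *touches* lane $u$, and lane $u-\ell$ for each lag $\ell$ that it contains. It touches at most three lanes, some of which may be nonpositive.

Two requests are adjacent if they belong to the same district and touch a common lane. A *cluster* is a connected component of the requests that occur. A *cut* of a connected set $S$ of requests is a pair $(j,u)$ such that $S$ touches $u$, and $j$ is the first or last walker in the convoy of some request of $S$. The cut lies in round $u+(j\bmod W)$.

The *load* of a round is the total number of requests in the clusters that have a cut in that round. A set of draws is *good* if every load is at most $H$.

**Lemma 2.** For the independent draws on any finite set of base lanes, the load of a given round exceeds $H$ with probability at most $n^{-10}$.

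*Proof.* See Appendix A.1. ∎

### 6.2. Removing large loads.

Divide the positive lanes into consecutive *blocks* of length $B$.

If every two consecutive blocks are good, then all blocks together are good. Indeed, a connected set of $H+1$ requests would lie in two consecutive blocks, so every cluster has at most $H$ requests. The clusters with a cut in round $t$ then have their bases in $(t-(H+1)W,\ t+HW]$, which meets at most two blocks.

By Lemma 2, two consecutive independent blocks fail to be good with probability at most $n^{-9}$. Call the outcome of a block *safe* if it forms a good pair with an independent next block with probability at least $1-n^{-4}$. By Markov's inequality, a block is unsafe with probability at most $n^{-5}$.

Now sample the blocks in order. Condition each one on being safe and, after the first, on forming a good pair with its predecessor. Each conditioning event has probability at least $1-2n^{-4}$. Given the earlier blocks, the law $\nu_j$ of walker $j$'s symbols in the new block therefore satisfies
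$$
(k-1)\nu_j\le k\mu^{\otimes B}.
$$

Select one walker $J$ uniformly and independently for the block. Replace its symbols in the block by a sample from the probability measure $k\mu^{\otimes B}-(k-1)\nu_J$. The requests and clusters are left as drawn. Conditionally on everything in the earlier blocks, the symbols of walker $j$ in this block now have law
$$
\frac{k-1}{k}\nu_j+\frac1k\big(k\mu^{\otimes B}-(k-1)\nu_j\big)=\mu^{\otimes B}. \tag{6.1}
$$

### 6.3. Three kinds of cells.

A walker is *isolated* on a lane if it is the selected walker of that lane's block or of an adjacent block.

For each cluster $S$, split its district into maximal intervals of walkers who lie in the convoys of exactly the same requests of $S$. Then split off, as a singleton, each walker who is isolated on some lane touched by $S$. Discard the intervals that lie in none of these convoys.

The cells of a remaining interval $I$ on the lanes touched by $S$ are *shared* if $|I|\ge2$, and *private* if $|I|=1$. A cell whose walker is isolated on its lane is also private. All other cells are *plain*.

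**Lemma 3.**

1. A plain cell has one entry, which forms a chain by itself.
2. The shared cells have one entry each, and can be partitioned into *jobs*. A job consists of the cells of an interval $I$ on lanes $u_1<\dots<u_m$, where
$$m\le3H,\qquad 2|I|\le u_{i+1}-u_i<W,\qquad u_m-u_1\le HW.$$
For each walker in $I$, these cells form a chain. The cells of a job on one lane are called a *pass*.
3. Every other chain consists of private cells. Either it spans at most $HW$ rounds, or all cells of its walker within $W$ rounds of its entries are private.
4. Each round contains $O(H)$ private cells and $O(H)$ first or last cells of passes. Each lane of a district carries $O(H)$ passes.

*Proof.* A pointer that comes from a request connects lanes of one cluster. A replaced pointer connects cells on which the walker is isolated. No pointer starts or ends at a plain cell, which gives (1).

The walkers of an interval with $|I|\ge2$ have the same symbols on the lanes of $S$, and no replaced pointer reaches these cells. They therefore have the same chains there. Their pointers come from convoys containing $I$, so the lags are at least $2|I|$ and there are no second entries. This gives (2).

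A chain that uses no replaced pointer lies in one cluster or one cell. If it uses a replaced pointer, all its entries are within $(H+1)W$ lanes of a block in which its walker is selected. Since $(H+2)W\le B$, this gives (3).

A round has at most $3H$ cuts, because each lane of a cluster contributes at most one. Each end of an interval is equal or adjacent to the end of a convoy or to an isolated walker. Only $O(1)$ isolated walkers are relevant to a given round or cluster. This gives (4). ∎

### 6.4. Assigning names.

Identify $k+1$ of the names with $\mathbb Z_{k+1}$ and call them *belt names*. The other $C_3H$ names are *spares*. The *home name* of cell $(j,t)$ is $t-j\bmod(k+1)$. The cells with home name $r$ form *diagonal* $r$.

A name that follows a diagonal obeys the legality rule, and every pass lies on one diagonal. We will also use the following observation:

> (∗) Two distinct cells of one walker that are fewer than $W$ rounds apart have distinct home names, at cyclic distance less than $W$.

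Initially every plain cell carries its home name. A belt name is *busy* in round $s$ if it is the home name of a shared cell of round $s$, or has already been chosen below for a cell of round $s$.

For $t=-2B,-2B+1,\dots$, perform the following three steps, breaking ties by a fixed rule.

**Step 1: jobs beginning in round $s=t+2B$.** For each such job, choose a belt name $d$ that is not busy in $[s-W,s+B]$. For each of its passes, with home name $r$, also require $d$ to be at cyclic distance at least $W$ from:

- the name $r$;
- the name chosen for any previously treated job with a pass on diagonal $r$ within $W$ rounds of this pass.

Give $d$ to all cells of the job. In each round of a pass on diagonal $r$, give $r$ to the cell on diagonal $d$, if that cell exists and is plain.

**Step 2: private chains beginning in round $s=t+B$.** For each such chain, choose a belt name that is not busy in $[s-W,s+B]$ and whose diagonal does not meet the chain's walker in that period. Give it to all entries of the chain.

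**Step 3: redirection in round $t$.** A plain cell of round $t$ is *redirected* if either of the following holds:

- it lies on diagonal $d$, where $d$ was chosen for a job, and $t$ is the first or last round of a pass of that job, or the round just before or after the pass;
- its current name belongs to a private entry in round $t-1$, $t$ or $t+1$.

For each redirected cell, choose a belt name $r$ such that:

- $r$ is not busy in $[t-W,t+W]$, and diagonal $r$ does not meet the cell's walker in that period;
- diagonal $r$ has plain cells in rounds $t-1,t,t+1$, whose walkers hold no spare within $2W$ rounds of $t$.

Give $r$ to the redirected cell, and give spares to these three cells. Use distinct spares within a round, and disjoint sets of spares in even and odd rounds.

*The choices exist.* By Lemma 3(4), each round has $O(H)$ redirected cells. So $C_3H$ spares suffice for a suitable integer $C_3$. In any period of $L\ge W$ rounds, $O(HL)$ names are busy.

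In Step 1, a job has $O(H)$ passes. Near each of them, its diagonal meets $O(1)$ districts and hence carries $O(H)$ passes. The distance conditions therefore exclude $O(H^2W)$ names. All remaining conditions in the three steps exclude $O(HB)=O(H^2W)$ names. By (4.1), a choice is always available.

*The plan is legal.* After Step 1, a belt name occupies at most one cell per round. It follows diagonals, and changes diagonal only at the ends of passes. The first redirection rule leaves it unheld for a round at every such change.

A name chosen in Step 2 or Step 3 is held by no other walker in the same or an adjacent round. For plain cells this is arranged in Step 3, and for other cells it follows from the conditions on busy names. A spare is never held in consecutive rounds.

*The naming is proper.* Each chain has one name. Two different jobs, private chains or redirected cells for which the same name was chosen are more than $W$ rounds apart. This follows from the conditions on busy names, because consecutive uses within a job or chain are fewer than $W$ rounds apart. A walker also receives spares at times more than $W$ apart.

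It remains to consider a plain cell that is unchanged by Step 3. Let $r$ be its name, and consider another cell of the same walker fewer than $W$ rounds away.

- Suppose that cell is also plain and unchanged by Step 3. Such cells carry $r$ only on diagonal $r$ and on the diagonals chosen for passes with home name $r$. The relevant diagonals are at mutual distance at least $W$, so (∗) rules out a repeat.
- Suppose it belongs to a job named $r$. Then no nearby pass has home name $r$, so the plain cell lies on diagonal $r$. The first distance condition and (∗) rule this out.
- Suppose it belongs to a private chain named $r$. By Lemma 3(3), the chain spans at most $HW$ rounds. Both cells then lie in the period checked in Step 2, which rules this out.
- Suppose it is a redirected cell given the name $r$. The first condition on $r$ in Step 3 rules this out.

*The lookahead is bounded.* The plan through round $s$ is final once the steps with $t=s+1$ are complete. These steps examine cells through round $s+1+3B$. The clusters and selected walkers relevant to those cells are determined by blocks ending by lane $s+7B$.

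The plan through round $t-10B$ therefore depends only on blocks that precede those containing cells of round $t$. Equation (6.1) completes the proof of Proposition 1. ∎

## 7. Forgetting the long returns.

The plan chooses names for new chains in a way that is far from uniform. We now show that the shuffle hides this, even when the observed vertices are very atypical.

**Proposition 2.** Fix $s_0$, the bijection $\pi_{s_0}$, and one walker's symbols through round $s_0+w$. Prescribe a vertex for each of its entries in rounds $s_0+1,\dots,s_0+w$. For a proper naming $y$, let $\Lambda(y)$ be the probability that the shuffle gives all these entries their prescribed vertices. If two proper namings $y,y'$ agree through round $s_0+W$, then
$$
\Lambda(y)\le(1+n^{-4})\Lambda(y').
$$

### 7.1. Changing one name.

A *test* is an event $\{\pi_s(a)=x\}$, where $a$ is a name. In the next two lemmas, fix $\pi_{s_0}$ and a list with at most two tests in each of the rounds $s_0+1,\dots,s_0+w$.

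**Lemma 4.** The probability that all tests hold is either zero or at least $n^{-5w}$.

*Proof.* See Appendix A.2. ∎

**Lemma 5.** Suppose that $a$ is not tested during an interval $J$ of $W-1$ of these rounds, and that $b$ is never tested. Replacing $a$ by $b$ in all tests after $J$ multiplies the probability that all tests hold by a factor between $1-n^{-7}$ and $(1-n^{-7})^{-1}$.

*Proof.* We may assume that $a$ is tested after $J$. Let $U$ consist of $a$ and all names that are never tested. For $e\in U$, let $E_e$ be the event that all tests hold when $a$ is replaced by $e$ after $J$. These events are disjoint. Let $E$ be their union. We may assume $\mathbb P(E)>0$, so that $\mathbb P(E)\ge n^{-5w}$.

Call a vertex *marked* if it appears in a test. A name in $U$ is *clean* when its vertex is unmarked. At least $N-4w\ge n/2$ names are clean at all times.

The *profile* of $\pi_s$ records, for each marked vertex, whether it is benched, has a name in $U$, or has a name outside $U$. In the last case it also records the name. During $J$, the conditional probability of passing the remaining tests in $E$ depends only on the profile. This follows from symmetry among benches, among names in $U$, and among unmarked vertices.

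Fix distinct $e,e'\in U$. Divide an initial part of $J$ into $m=\lfloor(W-1)/3\rfloor$ triples of rounds. Let $F$ be the event that $e$ and $e'$ are never both clean at a boundary of these triples. At the first boundary where both are clean, $E_e$ and $E_{e'}$ have equal conditional probability, by symmetry. Hence
$$
|\mathbb P(E_e)-\mathbb P(E_{e'})|\le\mathbb P(E\cap F).
$$
It suffices to prove that
$$
\mathbb P(F\mid E)\le n^{-8}, \tag{7.1}
$$
since the numbers $\mathbb P(E_e)$ then differ by at most $n^{-7}$ times their maximum.

*Free benches.* A bench is *free* in a triple if, in each of the three rounds, it picks a name that

- was clean at the start of the triple,
- differs from $e$ and $e'$, and
- is picked only once in the triple.

The triple is *light* if at least $h/2$ benches are free, and *heavy* otherwise.

First work without conditioning on $E$, and expose the $3h$ bench moves in order. Call a move bad if the bench idles, or picks $e$, $e'$, a name that was not initially clean, or a name already picked in the triple. Given the past, a move is bad with probability at most
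$$
\rho+\frac{4w+2+3h}{N-h}\le\frac1{100}.
$$
The number of benches that are not free is at most twice the number of bad moves. So the triple is heavy with conditional probability at most $(12\mathrm e/100)^{h/4}\le \mathrm e^{-h/4}$. If $K$ is the number of heavy triples, then
$$
\mathbb P(K>m/2000\mid E)\le n^{5w}\,2^m\mathrm e^{-hm/8000}\le n^{-9}, \tag{7.2}
$$
because $hW\ge C_2n\log n$.

*A switching argument.* Let $\widetilde{\mathbb P}$ denote probability conditional on $E$ and on the shuffle up to the start of a triple. Put $\gamma=h/n$. Let $z$ be the number of names among $e,e'$ that are not clean. Suppose that $z\ge1$, and, without loss of generality, that $e$ is not clean.

The clean names are exchangeable under $\widetilde{\mathbb P}$. A given clean name is therefore picked in the triple with probability at most $6\gamma$. In particular, $z$ increases with probability at most $6\gamma$.

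Let $L$ be the event that the triple is light and no initially clean member of $\{e,e'\}$ is picked. Let $D$ be the event that $z$ decreases. Take an outcome of the triple in $L\setminus D$ and a free bench $f$. Modify the outcome as follows.

- If $e$ is not picked in the second or third round, change the second pick of $f$ to $e$.
- Otherwise, suppose that $e$ is last picked in round $i\in\{2,3\}$, by bench $g$. Exchange the moves of $f$ and $g$ in rounds $i,\dots,3$.

In both cases $e$ ends with an unmarked vertex received from $f$. The vertex with which $e$ would have ended goes to another name in $U$. The vertices of $e'$ and of all names outside $U$ are unchanged throughout the triple. So the tests in the triple and the final profile are unchanged.

The two outcomes also have the same unconditional probability. They therefore have the same probability under $\widetilde{\mathbb P}$, and the modified outcome lies in $D$.

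Each original outcome offers at least $h/2$ choices of $f$. Each modified outcome arises in at most $N+h=n$ ways: it determines $f$, and one need only specify the old pick in the first case, or $g$ in the second. Thus
$$
\frac h2\,\widetilde{\mathbb P}(L\setminus D)\le n\,\widetilde{\mathbb P}(D),
$$
which gives
$$
\widetilde{\mathbb P}(D)\ge\frac\gamma3\big(\widetilde{\mathbb P}(\text{light})-6\gamma\big). \tag{7.3}
$$

*A drift inequality.* Put $\phi(0)=0$, $\phi(1)=1$ and $\phi(2)=1.01$. Let $z'$ be the value of $z$ after the triple. We claim that
$$
\widetilde{\mathbb E}\big[\phi(z')\,\mathrm e^{-\gamma\mathbf 1\{\text{heavy}\}}\big]\le(1-\gamma/1000)\,\phi(z). \tag{7.4}
$$

If $\widetilde{\mathbb P}(\text{light})\ge1/2$, then (7.3) gives $\widetilde{\mathbb P}(D)\ge\gamma/7$. The left side of (7.4) is then at most $1-\gamma/7+0.06\gamma$ when $z=1$, and at most $1.01-\gamma/700$ when $z=2$. If $\widetilde{\mathbb P}(\text{light})<1/2$, it is at most $(1-\gamma/4)\phi(z)+0.06\gamma$. Each of these bounds implies (7.4).

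Freeze $z$ when it reaches zero, and iterate (7.4). We obtain
$$
\mathbb P(F,\ K\le m/2000\mid E)\le2\mathrm e^{-\gamma m/2000}\le n^{-9}.
$$
Together with (7.2), this proves (7.1). ∎

### 7.2. Proof of Proposition 2.

At most $2w$ chains begin after round $s_0+W$. Reserve a different name for each, used by neither $y$ nor $y'$ after round $s_0$.

Starting from $y$, give these chains their reserved names one at a time, beginning with the chain that starts last. Different chains with the same name occupy time intervals at least $W$ rounds apart. So each renaming is of the form treated in Lemma 5.

The same procedure applied to $y'$ ends with the same naming. The ratio $\Lambda(y)/\Lambda(y')$ is therefore at most $(1-n^{-7})^{-4w}\le1+n^{-4}$, unless both probabilities vanish. ∎

## 8. Couplings with a finite lookahead.

### 8.1. Proof of Theorem 3.

Take the plan of Proposition 1 and an independent shuffle. In each round, every walker will stand on the vertex of one of its entries. Legality and (4.2) imply (2.1), however the entries are chosen. It remains to choose them so that each step has exactly the right law.

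Give every cell an independent uniform random variable. Start each walker at its first entry in round $w+W$. Fix a walker $j$ and a later round $t$, and put $s_0=t-w$. Let $\mathcal F_t^j$ be generated by:

- the shuffle and all uniform variables through round $s_0$;
- the whole plan through round $s_0+W$;
- walker $j$'s symbols, entry vertices and uniform variables before round $t$.

These $\sigma$-fields increase with $t$. Under the rule below, $\mathcal F_t^j$ determines walker $j$'s earlier choices and all walkers' positions through round $s_0$.

Condition on $\mathcal F_t^j$. Let $\omega$ be a possible symbol for round $t$, and $\xi$ a possible list of vertices for its entries. We have $s_0+W\le t-10B$, and the shuffle is independent of the plan. By Proposition 1, the conditional probability of $(\omega,\xi)$ is proportional to
$$
\mu(\omega)\,\mathbb E_\omega[\Lambda(y)]. \tag{8.1}
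$$
Here $\Lambda$ prescribes the vertices observed in rounds $s_0+1,\dots,t-1$, followed by $\xi$. The expectation is over walker $j$'s naming $y$, given the plan through round $s_0+W$ and its symbols through round $t$.

Fix one naming $y^\circ$ through round $t-1$ that is possible given $\mathcal F_t^j$. Extend it by a reference step with symbol $\omega$. By Proposition 2, replacing $y$ by this extension changes (8.1) by a factor of at most $1+n^{-4}$ in either direction.

After normalization, the new expression is the law of a reference step and a step of the shuffle. The starting bijection $\pi_{t-1}$ is random, conditioned on giving $y^\circ$ the observed vertices. Lemma 1 applies to every value of this bijection.

Let $v$ be the walker's current vertex. Let $p(x)$ be the true conditional probability that the default vertex is $x$. Let $q(x,x')$ be the true conditional probability of the event in Lemma 1(2). We have shown that $p(v)=0$ and, for distinct $x,x'\ne v$,
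$$
|\delta(x)|\le n^{-4},\qquad q(x,x')\ge\frac{n^{-3}}4,\qquad\text{where }\ \delta(x)=p(x)-\frac1{n-1}.
$$
Define
$$
f(x,x')=\frac{\delta(x)^+\,\delta(x')^-}{\sum_{z\ne v}\delta(z)^-},
$$
with $f=0$ if the denominator vanishes. Then $f(x,x')\le n^{-4}\le q(x,x')$.

On the event counted by $q(x,x')$, the walker uses its uniform variable to take the second entry with probability $f(x,x')/q(x,x')$. In all other cases it takes the default entry. This rule removes mass $\delta(x)^+$ from each $x\neq v$ and adds mass $\delta(x)^-$. The new position is therefore exactly uniform on $[n]\setminus\{v\}$, conditionally on $\mathcal F_t^j$.

After a shift of time, we have an avoidance coupling with lookahead $w=33HW$ and
$$
n-k=h+1+C_3H=O\Big(\frac{n\log n}W\Big).
$$

Finally, let a window $w_0$ be given. Take the largest power of two $W$ with $33HW\le w_0$ and $C_1H^2W\le n$. The last display becomes
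$$
V_{w_0}(n)=O\Big(\frac{n\log^2n}{w_0}+\log^3n\Big).
$$
If there is no such $W$, if $h>n/1000$, or if $n$ is bounded, this follows instead from $V_{w_0}(n)\le n$, after enlarging the constant. ∎

### 8.2. Proofs of Theorem 2 and Corollary 1.

Theorem 3 with $w=n$ gives $V(n)\le C\log^3n$. A coupling on $K_n$ gives one on $K_n^*$: independently in each round, let all walkers stay in place together with probability $1/n$, as in [1]. Thus $V^*(n)\le V(n)$. The bound $k\le\lceil n-\log n\rceil$ of [4] gives the remaining inequality of Theorem 2.

For the corollary, Theorem 2 provides $k$ walkers on $K_n^*$ with $n=k+O(\log^3k)$. Recording their visits to one vertex gives $p_k\ge1/n$.

Conversely, [4, Theorem 1.1] states that every feasible $p$ satisfies $p(1-p\log p)\le1/k$. For feasible $p\ge1/n$, this yields
$$
\frac1p\ge k+kp\log\frac1p\ge k+\frac kn\log k .
$$
Since $k/n\to1$, the corollary follows. ∎

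## 9. Concluding remarks and future work.

With advance knowledge of their returns, random walkers can occupy all but polylogarithmically many vertices of a complete graph. With a shorter window, the number of vacancies grows in inverse proportion to the window, up to logarithmic factors.

We have not determined the exact power of the logarithm. The plan itself uses only $O(\log n)$ extra names. The further factor $\log^2n$ comes from the restriction $W=O(n/\log^2n)$ in Section 6.4, which forces a faster shuffle. This suggests the following.

**Conjecture 1.** $V(n)=\Theta(\log n)$.

Our coordinator also keeps a hidden plan and uses conditional probabilities that we have not tried to compute efficiently. It would be interesting to achieve polylogarithmic vacancy with an efficient rule, or with one that depends only on the walkers' current positions.

## Appendix A: Additional proofs

### A.1. Proof of Lemma 2.

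Let $p(e)$ be the probability of request $e$, and put $p(S)=\prod_{e\in S}p(e)$. All requests of a set $S$ occur with probability at most $p(S)$. For counting purposes, allow bases on all integer lanes.

A convoy of scale $i$ makes a request on a given lane with probability $O(2^i/N)$. The requests based on one lane therefore have total probability $O(\log n)$ over all districts. Within one district, the requests touching a given lane have total probability at most $\theta=O(W\log n/N)$. By (4.1), we may assume $\theta\le1/25$.

The clusters with a cut in round $t$ are disjoint connected sets. Summing over all possible families of such sets gives
$$
\mathbb E\,2^{\mathrm{load}(t)}\le\exp\Big(\sum_S2^{|S|}p(S)\Big), \tag{A.1}
$$
where $S$ ranges over connected sets with a cut in round $t$.

For each such $S$, choose a request $e$ whose convoy supplies the cut, and translate $S$ so that $e$ is based on lane 0. The translation is determined by an end of that convoy and a lane touched by $S$. There are at most $6|S|\le6\cdot2^{|S|}$ choices. So the sum in (A.1) is at most
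$$
6\sum_{e\text{ based on }0}\ \sum_{S\ni e\text{ connected}}4^{|S|}p(S).
$$

Explore $S$ from $e$, attaching each new request to the lane through which it is first reached. This encodes $S$ as a tree. Give each request weight $4p(\cdot)$. The total weight of the trees of depth at most $d$ hanging from one lane is at most $Z_d$, where
$$
Z_0=1,\qquad Z_{d+1}=\exp(4\theta Z_d^2),
$$
because each request touches at most two further lanes. By induction, $Z_d\le2$. The inner sum is therefore at most $4p(e)\cdot2^3$.

Thus the exponent in (A.1) is $O(\log n)$, with a constant independent of $C_0$. Markov's inequality proves the lemma for sufficiently large $C_0$. ∎

### A.2. Proof of Lemma 4.

Suppose that the tests can all hold. Then the tests within each round are consistent. By (4.2), a vertex tested in consecutive rounds is tested under the same name. A vertex tested in round $s_0+1$ is initially benched or already has the required name.

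We maintain the following condition: at the start of a round, every vertex to be tested in that round is benched or has its required name. Prescribe the moves of the round as follows.

- If a vertex tested now is benched, its bench picks the required name. If it already has that name, the name is not picked.
- If a vertex is tested in the next round but not now, it ends this round benched. If it is already benched, its bench idles. Otherwise its name is picked, using an otherwise unassigned bench unless the first rule already picks it.

These prescriptions are compatible, pass the current tests, and restore the condition. They fix the moves of at most four benches, each at a probability cost of at most a factor $n$. The other benches must avoid at most two names, which they do with probability at least $1/2$. Each round therefore succeeds with probability at least $n^{-4}/2\ge n^{-5}$. ∎
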